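\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\begin{center}
{\LARGE Broken Translation Symmetry\\[7pt] and Infinite Shear Viscosity}\\[20pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For classical particles in three dimensions, with a finite range potential of
Lennard-Jones type, it is proved that an equilibrium state which breaks
translation symmetry has infinite Green-Kubo shear viscosity. Neither
periodicity nor clustering is assumed. For Brownian dynamics, the structural
relaxation time is moreover bounded by a power of the viscosity.
\end{abstract}

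\section{Introduction}
A solid differs from a fluid in two ways: it breaks translation symmetry, and
it resists shear. That the first property causes the second is a basic
principle of condensed matter physics \cite{An}. Its precise meaning and its
derivation from statistical mechanics have remained a problem, see
\cite{SBK,AR}.

Consider particles on the torus $\Lambda=[-L/2,L/2)^d$, of volume $V$, with
Hamiltonian
\[
H=\frac12\sum_i|p_i|^2+U,\qquad U=\sum_{i<j}v(x_{ij}),\qquad x_{ij}=x_i-x_j .
\]
Units are such that mass and temperature equal one, and $\av{\cdot}$ is the
Gibbs state. For orthogonal unit vectors $e,n$, the total shear stress is
\[
\Pi=\sum_{i<j}(e\cdot\nabla v(x_{ij}))(n\cdot x_{ij})
-\sum_i(e\cdot p_i)(n\cdot p_i).
\]
The linear response of the stress at time $t$ to a shear strain applied at time
zero is the relaxation modulus
\begin{equation}\label{G}
G_L(t;e,n)=\frac1V\Big\langle N+\sum_{i<j}(e\cdot\nabla)^2v(x_{ij})\,
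(n\cdot x_{ij})^2\Big\rangle+\frac1V\av{\Pi\,(\Pi(t)-\Pi)},
\end{equation}
where $N$ is the number of particles \cite{SHH,WE}. It is the sum of the static
shear modulus and the stress autocorrelation function. The Green-Kubo viscosity
is the time integral of its thermodynamic limit. The question is whether broken
translation symmetry forces this integral to diverge.

Thermodynamics does not decide this, since the free energy density does not
depend on the shape of the container \cite{R}. Fluctuation formulas for elastic
moduli are studied in \cite{SHH,BCF}, and their link with the Goldstone modes
is obtained by projection operator methods in \cite{SE}. Sausset, Biroli and
Kurchan \cite{SBK} propose a divergent viscosity as the mechanical property
which distinguishes crystals, quasicrystals and ideal glasses from liquids.
Their nucleation argument is heuristic and takes a positive elastic modulus as
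input. The rigorous results on broken translation symmetry in particle systems
are static. It does not occur for $d=2$ \cite{M,FP,Ri}, and in general it
requires slow decay of correlations in space \cite{GM}. Goldstone theorems
concerning decay in time are known in thermal relativistic field theory
\cite{JW}.

We answer the question affirmatively for $d=3$. In section \ref{model} we show
that the dynamics is local, and relate (\ref{G}) to force correlations at small
wave vector. The main result, Theorem \ref{t1}, is in section \ref{rigid}. Its
proof uses Mermin's inequality \cite{M} with a generator averaged over a time
which grows with its spatial extent, a device from field theory \cite{Re,BDLR}.
This needs the viscosity at non-zero wave vectors, whereas (\ref{G}) refers to
wave vector zero. In an ordered state no clustering property is available to
connect the two. We connect them by positivity and locality alone, in Lemma
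\ref{boot}.

In section \ref{relax} we treat Brownian dynamics, the usual model for colloids.
There the result becomes a one-sided form of Maxwell's relation between
viscosity and relaxation time. It can be compared with the inequalities of
\cite{MS} between relaxation times and static lengths. To our knowledge these
are the first proofs, for a particle system in three dimensions, that positional
order alone excludes a finite viscosity.

\section{The model}\label{model}
Let $d=2$ or $3$. The potential $v$ is even, smooth on $\R^d\setminus\{0\}$ and
zero for $|x|\ge1$. For some $s>d$ it satisfies
\begin{equation}\label{v}
v(x)\ge c|x|^{-s}-C,\qquad |\nabla^lv(x)|\le C|x|^{-s-l}\quad(l=0,1,2).
\end{equation}
A smoothly truncated Lennard-Jones potential has $s=12$. The Gibbs state is
grand-canonical, with an arbitrary fixed activity, and $\|\cdot\|$ is its $L^2$
norm. Constants $c,C>0$ do not depend on $L$, which is always large.

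We write $B(x,r)$ for closed balls, $B(r)=B(0,r)$, and $\av{\,\cdot\,|B^c}$ for
the conditional expectation given the particles outside $B$. Put
\[
I_B=\sum_{i<j:\ x_i,x_j\in B}|x_{ij}|^{-s},\qquad
\cN_B=I_B+\sum_{x_i\in B}(1+|p_i|^2).
\]
We begin with a superstability estimate \cite{R2}, proved as in \cite{KPR}.

\begin{lemma}\label{mom}
For every $\rho\ge1$ there are $c,C$ such that $\av{e^{c\cN_B}}\le C$ for all
balls $B$ of radius $\rho$.
\end{lemma}
\begin{proof}
Let $N_B$ be the number of particles in $B$, and $N'$ the number of those
outside $B$ within distance one of it. Dividing $B$ into cells of diameter
$\ell\le1$ gives $I_B\ge c\ell^{d-s}N_B^2-\ell^{-s}N_B$. The potential energy
$U_B$ of the particles in $B$, including their interaction with the others, is
at least $2c_1I_B-CN_B^2-CN_BN'$ for some $c_1>0$. Taking $\ell$ small, we get
for every $\delta>0$
\[
N_B^2+c_1I_B-U_B\le\delta N'^2+C_\delta N_B .
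\]
The conditional partition function of $B$ is at least one. Hence
\[
K:=\av{e^{N_B^2+c_1I_B}}\le C_\delta\av{e^{\delta N'^2}}.
\]
Cover the unit neighbourhood of $B$ by $l$ translates of $B$ and take
$\delta=1/(2l^2)$. H\"older's inequality and translation invariance give
$K\le CK^{1/2}$. The same energy bound on the whole torus shows that $K$ is
finite, so $K\le C^2$. The momenta are independent Gaussians, and H\"older's
inequality completes the proof.
\end{proof}

A \emph{local observable} is a real function $F$ of the particles in some ball
$B=B(\rho)$, smooth away from collisions, such that $|F|+|\nabla F|$ is bounded
by a polynomial in $\cN_B$. Here $\nabla F$ is the gradient in all variables.
We write $F_x$ for the translate of $F$ centered at $x$, $F(t)$ for its time
evolution, and
\[
\partial F=\sum_ie_1\cdot\nabla_{x_i}F .
\]
The orthonormal frame $e_1,\dots,e_d$ is arbitrary. It need not be aligned with
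$\Lambda$.

For a smooth divergence free field $u$, with Jacobian matrix $\nabla u$, let
$D_u$ be the Hamiltonian vector field of $\sum_ip_i\cdot u(x_i)$, and put
\[
\sigma(u)=D_uH=\sum_{i<j}\nabla v(x_{ij})\cdot(u(x_i)-u(x_j))
-\sum_ip_i\cdot\nabla u(x_i)p_i .
\]
If $Y\in L^2$ depends only on the particles outside a ball containing the
support of $u$, then integration by parts gives, for local $F$,
\begin{equation}\label{ibp}
\av{YF\sigma(u)}=\av{YD_uF},\qquad\text{in particular}\quad\av{Y\sigma(u)}=0 .
\end{equation}
Collisions give no boundary terms, because $e^{-U}$ vanishes there faster than
any power.

We say that $F(t)$ is \emph{localized in} $B(r)$ if there is a function
$F^r(t)$ of the particles in $B(r)$ such that
\begin{equation}\label{loc}
\|F(t)-F^r(t)\|\le r^{-20},\qquad \av{F^r(t)-F\,|\,B(r)^c}=0 .
\end{equation}
The next Lemma combines Lanford's use of stationarity \cite{L} with the
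iteration used for anharmonic lattices in \cite{MPPT,BCDM}. It will be essential
that
\[
\alpha:=\frac12+\frac1s<1 .
\]

\begin{lemma}\label{cone}
For every local observable $F$ there are $c,C$ such that $F(t)$ is localized in
$B(r)$ whenever $C\le r\le L/10$ and $|t|\le cr(\log r)^{-\alpha}$.
\end{lemma}
\begin{proof}
Take a smooth $0\le\chi\le1$, equal to one on $B(r-3)$ and zero outside
$B(r-2)$, with $|\nabla\chi|\le C$. Consider the flow
\begin{equation}\label{flow}
\dot x_i=\chi(x_i)p_i,\qquad\dot p_i=-\chi(x_i)\nabla_iU+\nabla\chi(x_i).
\end{equation}
Both $\dot H$ and the divergence of this vector field equal
$\sum_ip_i\cdot\nabla\chi(x_i)$. So the flow exists for all times and preserves
the Gibbs state. It leaves the configuration outside $B(r-2)$ unchanged, and the
moving particles interact only with particles in $B(r-1)$. Let $F^r(t)$ be the
evolution of $F$ under (\ref{flow}). It remains to prove the first part of
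(\ref{loc}), and we may take $t\ge0$.

Let $F$ depend on the particles in $B(\rho-1)$, with $\rho\ge2$, and put
$E=C_1\log r$. Call an initial condition good if, for both flows,
$\cN_{B(y,\rho)}\le E$ for all $|y|\le2r$ and all times in $[0,r]$. These
quantities are majorized by $O(r^d)$ translates of one local observable $\cN$,
defined like $\cN_B$ with a smooth cut-off on a larger ball. By stationarity and
Lemma \ref{mom}, for small $c$,
\[
\Big\langle\sup_{0\le\lambda\le r}e^{c\cN(\lambda)}\Big\rangle
\le\av{e^{c\cN}}+cr\av{|\dot\cN|e^{c\cN}}\le Cr .
\]
For large $C_1$ the bad initial conditions thus have probability at most
$r^{-100}$. They contribute $O(r^{-25})$ to the norm in (\ref{loc}).

Take a good initial condition, with solutions $x_i(\lambda)$ and $x'_i(\lambda)$
for the two flows. A particle in $B(2r)$ has speed at most $\sqrt E$ and
satisfies $\sum_{j:|x_{ij}|\le1}|x_{ij}|^{-s-2}\le E^{2\alpha}$. We can assume
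$\sqrt E\,t\le r/8$. For $\lambda\le t$, let $\delta(\ell,\lambda)$ be the
maximum of $\min(1,|x_i(\lambda)-x_i'(\lambda)|)$ over the particles with
\[
\min(|x_i(\lambda)|,|x'_i(\lambda)|)\le\ell-\sqrt E\,\lambda ,
\]
and zero if there are none. If $\ell\le r/2$, such a particle satisfies the same
condition at all earlier times, and both its trajectories stay where $\chi=1$.
By (\ref{v}), for $|y|\le|y'|$,
\[
|\nabla v(y)-\nabla v(y')|\le C|y|^{-s-2}\min(1,|y-y'|),
\]
and the left side is zero if $|y|\ge1$. It follows that the two forces on the
particle differ by at most $CE^{2\alpha}\delta(\ell+2,\lambda)$. Indeed, if
$|x_i-x_i'|\ge1$ then $\delta(\ell+2,\lambda)=1$. Otherwise each neighbour of
$i$, in either flow, is counted in $\delta(\ell+2,\lambda)$. Hence
\[
\delta(\ell,\lambda)\le CE^{2\alpha}\int_0^\lambda(\lambda-\lambda')\,
\delta(\ell+2,\lambda')\,d\lambda' .
\]
Iterating $l=\lfloor r/10\rfloor$ times gives
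\[
\delta(r/4,\lambda)\le\frac{(CE^{2\alpha}t^2)^l}{(2l)!}\le e^{-l},
\]
if the constant $c$ of the statement is small. By the bound on the forces, the
momenta of the particles near $B(\rho)$ also differ by $O(e^{-cr})$. These
differences are much smaller than the minimal distance $E^{-1/s}$. The bound on
$\nabla F$ therefore gives $|F(t)-F^r(t)|\le Ce^{-cr}$.
\end{proof}

By a \emph{thermodynamic limit} we mean a sequence $L\to\infty$ along which the
law of the positions converges weakly to a point process $\mu$, and
$G_L(t;e,n)$ converges locally uniformly to a function $G(t;e,n)$. Every
sequence has such a subsequence, by Lemma \ref{mom} and the proof of Lemma
\ref{small} below. From now on one thermodynamic limit is fixed.

Let $\varphi$ be smooth, even, supported in $B(1)$ and of integral one. The
local stress tensor is
\[
S=\sum_{i<j}\nabla v(x_{ij})\otimes x_{ij}\int_0^1\varphi(x_j+\lambda x_{ij})
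\,d\lambda-\sum_ip_i\otimes p_i\,\varphi(x_i).
\]
Put $k^\perp=k_2e_1-k_1e_2$, define $\nabla^\perp$ accordingly, and let
$X=\sigma(\nabla^\perp\varphi)$. Then $\Pi=\int_\Lambda e\cdot S_xn\,dx$, and
for smooth $\psi$
\begin{equation}\label{SX}
\sigma(\varphi*\nabla^\perp\psi)=\int_\Lambda\psi(x)X_x\,dx
=\int_\Lambda\nabla(\nabla^\perp\psi)(x):S_x\,dx .
\end{equation}
Define $\Gamma_L(x,t)=\av{X_x\,X(t)}$ and the increasing function
\[
T(r)=c_0\,r(1+\log r)^{-\alpha},\qquad r\ge1 .
\]
We fix $c_0$ so small that $X(t)$ and the entries of $S(t)$ are localized in
$B(r/20)$ for $C\le r\le2L$ and $|t|\le T(r)$.

\begin{lemma}\label{small}
Along a subsequence, $\Gamma_L(\cdot,t)$ converges weakly$^*$ in $L^\infty$, for
every $t$, to a function $\Gamma(\cdot,t)$. With
$\hat\Gamma(k,t)=\int\Gamma(x,t)\cos(k\cdot x)\,dx$ one has
\begin{enumerate}
\item $|\Gamma(x,t)|\le C|x|^{-20}$ for $|x|\ge1$ and $|t|\le T(|x|)$;
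\item $\hat\Gamma(k,\cdot)$ and $G(\cdot\,;e,n)$ are positive definite
functions, and $\hat\Gamma(k,0)\le C\min(1,|k|^4)$;
\item locally uniformly in $t$, as $k\to0$,
\[
\hat\Gamma(k,t)=|k^\perp|^2|k|^2\,
G\Big(t;\frac{k^\perp}{|k^\perp|},\frac k{|k|}\Big)+O(|k|^6),
\]
the first term being zero if $k^\perp=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S'=e\cdot Sn$. Replace $X(t)$ and $S'(t)$ by their localizations in
$B(|x|/20)$. From (\ref{ibp}) and (\ref{loc}),
\begin{equation}\label{decay}
|\Gamma_L(x,t)|+|\av{S'_x(S'(t)-S')}|\le C|x|^{-20}
\qquad(|x|\ge1,\ |t|\le T(|x|)).
\end{equation}
Both functions are bounded and equicontinuous in $t$, since
$\|F(t)-F(t')\|\le C|t-t'|$ for local $F$. This gives the subsequence and
(i). It also shows that the $G_L$ are locally bounded and equicontinuous, and
that $\hat\Gamma_L(k,t)=\int_\Lambda\Gamma_L(x,t)\cos(k\cdot x)\,dx$ converges
locally uniformly to $\hat\Gamma$.

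It now suffices to take $k$ in the dual lattice of $\Lambda$. With
$\hat X=\int_\Lambda e^{ik\cdot x}X_x\,dx$ we have
\[
\hat\Gamma_L(k,t)=V^{-1}\,\mathrm{Re}\,\av{\overline{\hat X}\,\hat X(t)},
\]
which is positive definite in $t$. It vanishes if $k^\perp=0$. Otherwise let
$e=k^\perp/|k^\perp|$ and $n=k/|k|$. By (\ref{SX}) and (\ref{decay}),
\begin{align*}
\hat\Gamma_L(k,t)-\hat\Gamma_L(k,0)
&=|k^\perp|^2|k|^2\int_\Lambda\cos(k\cdot x)\av{S'_x(S'(t)-S')}\,dx\\
&=|k^\perp|^2|k|^2\big(G_L(t;e,n)-G_L(0;e,n)+O(|k|^2)\big).
\end{align*}
Further, $\hat X=i|k^\perp|\hat\varphi(k)\sigma(u)$ with
$u(x)=e\exp(ik\cdot x)$. The kinetic and the potential part of $\sigma(u)$ are
orthogonal. Integrating by parts in the latter, and using $e\cdot k=0$, we get
\[
\av{|\sigma(u)|^2}=|k|^2\av N+\Big\langle\sum_{i<j}(e\cdot\nabla)^2v(x_{ij})\,
|1-\exp(ik\cdot x_{ij})|^2\Big\rangle .
\]
This equals $V(|k|^2G_L(0;e,n)+O(|k|^4))$, which proves (iii). The bound on
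$\hat\Gamma(k,0)$ follows from (i) and (iii). Finally, for given $e,n$ choose
the frame $e_1=e$, $e_2=n$. Then (iii) exhibits $G(\cdot\,;e,n)$ as a limit of
positive definite functions.
\end{proof}

\section{Rigidity}\label{rigid}
The process $\mu$ is itself translation invariant. Its pure phases are the
conditional measures $\mu(\,\cdot\,|\mathcal T)$, where $\mathcal T$ is the tail
$\sigma$-algebra. We call $\mu$ a \emph{solid} if, with positive probability,
the pure phase is not translation invariant. This includes crystals and
quasicrystals, as well as amorphous order without Bragg peaks.

We do not assume that the Green-Kubo integral converges, and consider its Abel
mean
\[
\eta(\varepsilon)=\max_{e,n}\int_0^\infty e^{-\varepsilon t}\,G(t;e,n)\,dt .
\]
If the integrals converge, then $\eta(\varepsilon)$ stays bounded as
$\varepsilon\to0$.

\begin{lemma}\label{crit}
Suppose that, along a subsequence,
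\begin{equation}\label{tail}
\lim_{r\to\infty}\limsup_{L\to\infty}
\big\langle\,|\av{\partial F\,|\,B(r)^c}|\,\big\rangle=0
\end{equation}
for each coordinate direction $e_1$ and every $F=\exp(-\sum_if(x_i))$ with
$f\ge0$ smooth and compactly supported. Then $\mu$ is not a solid.
\end{lemma}
\begin{proof}
The difference $F_y-F$ is an integral of translates of such derivatives
$\partial F$. Hence (\ref{tail}) holds for $F_y-F$ as well. By weak convergence
there are $\delta(r)\to0$ such that
\[
|\mu(Y(F_y-F))|\le\delta(r)\sup|Y|
\]
for every bounded continuous local function $Y$ of the particles outside $B(r)$.
By approximation this extends to bounded measurable functions of these
particles. Therefore $\mu(F_y|\mathcal T)=\mu(F|\mathcal T)$ almost surely.
Countably many $f$ and $y$ suffice to conclude that the Laplace functional of
almost every pure phase is translation invariant.
\end{proof}

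The next Lemma is the central step. It turns a bound at $k=0$ into a bound for
all $k$, by feeding Bernstein's inequality back into itself.

\begin{lemma}\label{boot}
Let $0<\gamma<2$. Let $h>0$ be non-increasing on $[1,\infty)$, with $h(1)=1$ and
$R^\gamma h(R)$ non-decreasing. For $R\ge1$ let
$m_R(k)=\int\kappa_R(x)\cos(k\cdot x)\,dx$, with $\kappa_R\in L^1(\R^d)$. Assume
\begin{enumerate}
\item $0\le m_R\le m_{R'}\le A$ for $R\ge R'$;
\item $\int_{|x|>R}|x|^6|\kappa_R(x)|\,dx\le A$;
\item $\limsup_{k\to0}|k|^{-4}m_R(k)\le Ah(R)$.
\end{enumerate}
Then for all $k$ and $R$, with $C$ depending only on $\gamma$ and $d$,
\[
m_R(k)\le CA\,h(R)\,|k|^4(1+R|k|)^2 .
\]
\end{lemma}
\begin{proof}
We use repeatedly that $h(\rho)\le(R/\rho)^\gamma h(R)$ for $1\le\rho\le R$. Fix
$R_0$, and let $A'$ be the smallest constant such that
\[
m_R(k)\le A'\rho^{-4}h(\rho),\qquad\rho=\min(R,1/|k|),
\]
for all $R\le R_0$ and $|k|\le1$. It is finite by (i). Using also $m_R\le A$ for
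$|k|>1$, we have for $R\le R_0$ and all $k$
\begin{equation}\label{rough}
m_R(k)\le(A+A')R^{-4}h(R)(1+R|k|)^6 .
\end{equation}

Let $0\le\theta\le1$ be smooth and even, equal to one on $B(1)$ and zero outside
$B(2)$. Split $\kappa_R$ into $\theta(x/R)\kappa_R$ and a remainder. The
transform of the first part is the convolution of $m_R$ with
$(R/2\pi)^d\hat\theta(R\,\cdot)$. Since $m_R\ge0$, (\ref{rough}) bounds its sixth
derivatives on $|k|\le1/R$ by $C(A+A')R^2h(R)$. For the remainder, (ii) gives the
bound $A\le AR^2h(R)$. As $m_R$ is even and non-negative, (iii) and Taylor's
formula yield
\begin{equation}\label{taylor}
m_R(k)\le h(R)|k|^4\big(A+C_0(A+A')R^2|k|^2\big)\qquad(|k|\le1/R).
\end{equation}

Choose $K\ge1$ with $C_0K^{\gamma-2}\le\frac12$, and take $R\le R_0$, $|k|\le1$.
If $\rho<K$, then $m_R(k)\le AK^6\rho^{-4}h(\rho)$. If $\rho\ge K$, we use (i)
and apply (\ref{taylor}) at the smaller scale $\rho/K$:
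\[
m_R(k)\le m_{\rho/K}(k)\le\rho^{-4}h(\rho)
\Big(K^\gamma A+\tfrac12(A+A')\Big).
\]
By the definition of $A'$ this gives $A'\le CA$, independently of $R_0$. Now
(\ref{taylor}) at scale $\rho$ gives $m_R(k)\le m_\rho(k)\le CAh(\rho)|k|^4$,
which implies the Lemma for $|k|\le1$. For $|k|>1$ it follows from
$m_R\le A\le AR^2h(R)$.
\end{proof}

We apply this to a deformation which translates a large ball. With $\theta$ as
above, put
\[
\psi_R(x)=x_2\,\theta(x/R),\qquad u_R=\varphi*\nabla^\perp\psi_R,\qquad
\sigma_R=\sigma(u_R).
\]
The field $u_R$ is bounded uniformly in $R$, equals $e_1$ on $B(R-1)$, and
vanishes outside $B(2R+1)$. By (\ref{SX}), along the subsequence of Lemma
\ref{small},
\begin{equation}\label{test}
\lim_{L\to\infty}\av{\sigma_R\,\sigma_R(t)}
=R^{2d+2}\int\frac{dk}{(2\pi)^d}\,|\hat\psi_1(Rk)|^2\,\hat\Gamma(k,t).
\end{equation}

We come to the main result.
\begin{theorem}\label{t1}
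Let $d=3$. If $\mu$ is a solid, then its Green-Kubo shear viscosity is infinite.
More precisely,
\[
\limsup_{\varepsilon\to0}\
\frac{\eta(\varepsilon)}{|\log\varepsilon|^{1/2-1/s}}=\infty .
\]
\end{theorem}
\begin{proof}
Suppose that the upper limit is finite. Since $G$ is bounded, we then have
\begin{equation}\label{hyp}
\eta(1/T(R))\le C(1+\log R)^{1-\alpha}\qquad(R\ge1).
\end{equation}
We verify (\ref{tail}).

Let $w(t)=\frac32(1-|t|)^2$ for $|t|\le1$, and $w=0$ elsewhere. Its Fourier
transform is $\hat w(\omega)=6(\omega-\sin\omega)/\omega^3$. It is decreasing in
$|\omega|$, because $3\sin\omega\le\omega(2+\cos\omega)$ for $\omega\ge0$, and
\[
0<\hat w(\omega)\le\min\big(1,C/(1+\omega^2)\big).
\]
Define
\[
m_R(k)=\int w(t)\,\hat\Gamma(k,tT(R))\,dt .
\]
Condition (i) of Lemma \ref{boot} follows from Lemma \ref{small}(ii), Bochner's
theorem and the monotonicity of $\hat w$. Condition (ii) follows from Lemma
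\ref{small}(i). Since $G$ is positive definite,
\[
0\le\int w(t)\,G(tT;e,n)\,dt\le\frac CT\int_0^\infty e^{-t/T}G(t;e,n)\,dt .
\]
So Lemma \ref{small}(iii) and (\ref{hyp}) give condition (iii), with
$h(R)=(1+\log R)/R$ and $\gamma=1$.

Put $Z_R=\int w(t)\,\sigma_R(tT(R))\,dt$. As $\hat w^2\le\hat w$, the spectral
theorem gives $\|Z_R\|^2\le\av{\sigma_RZ_R}$. From (\ref{test}) and Lemma
\ref{boot},
\begin{equation}\label{Z}
\limsup_{L\to\infty}\|Z_R\|^2\le CR^{d-2}h(R)=C(1+\log R).
\end{equation}

By (\ref{SX}), $\sigma_R$ is an integral of $S_x$ over $R\le|x|\le2R$, with
coefficients $O(1/R)$. In $Z_R$, replace each evolved $S_x$ by its localization
in $B(x,R/20)$. For large $R$ this gives a function $\tilde Z_R$ of the particles
in the shell $\Omega_R=\{R/2\le|x|\le5R/2\}$, with
\begin{equation}\label{shell}
\|Z_R-\tilde Z_R\|\le1,\qquad\av{\tilde Z_R-\sigma_R\,|\,\Omega_R^c}=0 .
\end{equation}

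Let $F$ be as in Lemma \ref{crit}. Take $R_j=6^j$ for $j_0\le j\le J$, with
$j_0$ fixed and large. The shells are disjoint. For $j<l$, (\ref{shell}) and
(\ref{ibp}) give
\[
\av{\tilde Z_{R_j}\tilde Z_{R_l}}=\av{\sigma_{R_j}\tilde Z_{R_l}}=0 .
\]
Let $Y$ be any function of the particles outside $B(3R_J)$ with $|Y|\le1$. In
the same way, for every $j$,
\[
\av{YF\tilde Z_{R_j}}=\av{YF\sigma_{R_j}}=\av{Y\partial F}.
\]
By (\ref{Z}), $\|\tilde Z_{R_j}\|^2\le Cj$ for large $L$, with $C$ independent of
$J$. Bessel's inequality now yields
\[
\av{Y\partial F}^2\sum_{j=j_0}^J\frac1{Cj}\le\|YF\|^2\le1 .
\]
Take the supremum over $Y$, then $L\to\infty$, and then $J\to\infty$. This
proves (\ref{tail}). The direction $e_1$ was arbitrary, so $\mu$ is not a solid.
\end{proof}

\section{Structural relaxation}\label{relax}
We now let the particles follow the Brownian dynamics
\[
dx_i=-\nabla_iU\,dt+\sqrt2\,dW_i .
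\]
Precisely, $F(t)=P_tF$, where $P_t$ is the self-adjoint Markov semigroup of the
form $\cE(F)=\av{\sum_i|\nabla_iF|^2}$, closed from the smooth functions at each
particle number. Observables depend on the positions only. The kinetic terms are
dropped from $\Pi$, $\sigma$, $S$ and $\cN_B$, and the term $N$ is dropped from
(\ref{G}).

In this case influence spreads almost diffusively. To prove this we pass to
complex times, as is done for heat kernels in \cite{CS}.

\begin{lemma}\label{diff}
For every local observable $F$ and $0<z<2$ there is $C$ such that $P_tF$ is
localized in $B(r)$ whenever $C\le r\le L/10$ and $0\le t\le r^z$.
\end{lemma}
\begin{proof}
We freeze the particles in crowded regions. Let $F$ depend on the particles in
$B(\rho-1)$, with $\rho\ge3$. For $M\ge2$ and $y\in\Z^d$ put
$\zeta_i=\theta((x_i-y)/\rho)$ and
\[
\nu_y=\frac1M\sum_i\zeta_i^2+\sum_{i<j}\zeta_i^2\zeta_j^2\,\theta(Mx_{ij}),
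\qquad g_y=g(\nu_y).
\]
Here $0\le g\le1$ is smooth, equal to one on $[0,\frac12]$ and zero on
$[1,\infty)$. If $\nu_y\le1$, then $\sum_i\zeta_i^2\le M$, the particles in
$B(y,\rho)$ are at least $1/M$ apart, and
\[
|\nabla_i\nu_y|\le CM^2\zeta_i,\quad
|\nabla_j\nabla_i\nu_y|\le CM^2\zeta_i\zeta_j\ \ (j\ne i),\quad
|\nabla_i^2\nu_y|\le CM^3 .
\]
Hence $|\nabla g_y|$ and $|\nabla\nabla_ig_y|$ are at most $M^C$, whatever the
number of particles. By Lemma \ref{mom}, the probability that $\nu_y\ge\frac14$
is smaller than any power of $1/M$.

Take $M=r^\delta$, with $\delta>0$ chosen below. Call a quantity negligible if it
is smaller than any power of $1/r$. The function $F'=Fg_0$ is smooth, it
satisfies $|F'|+|\nabla F'|\le M^C$, and $\|F-F'\|$ is negligible.

Let $\chi_y=\chi_0(\cdot-y)$, $y\in\Z^d$, be a smooth partition of unity with
$\chi_0$ supported in $B(1)$. Sums and products over $y$ run over
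$\Z^d\cap B(r/2)$. Put
\[
b_i=\sum_y\chi_y(x_i)g_y,\qquad\tilde b_i=b_i+1-\sum_y\chi_y(x_i).
\]
Let $Q_t$ and $\tilde Q_t$ be the Markov semigroups of the forms
$\cE_b(F)=\av{\sum_ib_i^2|\nabla_iF|^2}$ and $\cE_{\tilde b}$. The first is the
semigroup of the diffusion
\begin{equation}\label{sde}
dx_i=\beta_i\,dt+\sqrt2\,b_i\,dW_i,\qquad
\beta_i=\nabla_i(b_i^2)-b_i^2\nabla_iU ,
\end{equation}
whose coefficients are smooth. This diffusion preserves the Gibbs state. It
neither changes nor feels the configuration outside $B(r)$. We can therefore
take $F^r(t)=Q_tF'+F-F'$, once we show that $\|P_tF'-Q_tF'\|$ is negligible for
$t\le r^z$.

First let $\Delta=P_tF'-\tilde Q_tF'$ and $\Xi=\prod_yg(2\nu_y)$. On the support
of $\Xi$ all $\tilde b_i$ equal one. Hence
\[
\frac d{dt}\|\Xi\Delta\|^2=-2\av{\nabla\Delta\cdot\nabla(\Xi^2\Delta)}
\le2\av{\Delta^2|\nabla\Xi|^2}.
\]
Now $|\Delta|\le2M^C$, while $\cE(\Xi)$ and $\|1-\Xi\|$ are negligible. So
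$\|\Delta\|$ is negligible for $t\le r^2$.

Next we estimate the gradient of $Q_tF'$. Call particle $i$ active if
$x_i\in B(y,1)$ for some $y$ with $\nu_y\le1$. A unit ball contains at most $CM$
active particles. For the other particles, $b_i$ and $\beta_i$ vanish with their
derivatives. For an active one, $|\beta_i|+|\nabla\beta_i|+|\nabla b_i|\le M^C$,
and these functions involve only particles within distance $C$ of $x_i$. Let $q$
be a smooth function on the torus, comparable to $e^{-|x|}$, with
$|\nabla q|+|\nabla^2q|\le Cq$. The linearization of (\ref{sde}) is
\[
d\xi_i=(\xi\cdot\nabla)\beta_i\,dt+\sqrt2\,(\xi\cdot\nabla)b_i\,dW_i .
\]
By It\^o's formula, the drift of $\sum_iq(x_i)|\xi_i|^2$ is at most
\[
M^C\sum_{i\ \mathrm{active}}q(x_i)\sum_{j:\,|x_{ij}|\le C}|\xi_j|^2
\le K\sum_jq(x_j)|\xi_j|^2 ,
\]
where $K$ is a fixed power of $M$. Gronwall's inequality and duality give,
pointwise,
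\[
\sum_iq(x_i)^{-1}|\nabla_iQ_tF'|^2\le M^Ce^{Kt}.
\]

Let $\Delta'=\tilde Q_tF'-Q_tF'$. We have $0\le b_i\le\tilde b_i\le1$, and
$b_i=\tilde b_i$ if $|x_i|\le r/2-1$. Therefore
\begin{align*}
\frac d{dt}\|\Delta'\|^2
&=-2\cE_{\tilde b}(\Delta')-2(\cE_{\tilde b}-\cE_b)(Q_tF',\Delta')\\
&\le\tfrac12(\cE_{\tilde b}-\cE_b)(Q_tF')\le M^Ce^{Kt-r/2}.
\end{align*}
For large $r$ this gives $\|\Delta'\|\le e^{-r/10}$ up to the time $t_0=r/(4K)$.

Both semigroups are self-adjoint, so $\Delta'$ extends analytically to
$\mathrm{Re}\,t>0$, with norm at most $2\|F\|$. In this half-plane slit along
$(0,t_0]$, the harmonic measure of the slit seen from a real $t>t_0$ is
$\frac2\pi\arcsin(t_0/t)$, as the map $t\mapsto\sqrt{t^2-t_0^2}$ shows. The
two-constants theorem yields
\[
\|\Delta'\|\le C\exp\big(-cr^2/(Kt)\big)\qquad(t>t_0).
\]
Choose $\delta$ so that $K\le r^{1-z/2}$. Then $\|\Delta'\|$ is negligible for
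all $t\le r^z$.
\end{proof}

Since $z<2$ is arbitrary, $P_tF$ is also localized in $B(r/20)$ for $t\le r^z$
and large $r$. Moreover $\|P_tF-P_{t'}F\|^2\le|t-t'|\,\cE(F)$. Hence Lemma
\ref{small} and (\ref{test}) hold for $t\ge0$, with $T(r)=r^z$ and with the same
proof. The only change is in (ii): by the spectral theorem, $\hat\Gamma(k,\cdot)$
and $G(\cdot\,;e,n)$ are now non-negative and non-increasing. The viscosity is
\[
\eta=\sup_{e,n}\int_0^\infty G(t;e,n)\,dt .
\]
The relaxation of the structure is measured by
\[
\Phi_F(t)=\limsup_{L\to\infty}\av{\partial F\,P_t\partial F}.
\]
For $F=\sum_if(x_i)$ this is the intermediate scattering function, averaged over
the wave vector with weight $k_1^2|\hat f(k)|^2$.

\begin{theorem}\label{t2}
For the Brownian dynamics in dimension $d=2$ or $3$ the following hold.
\begin{enumerate}
\item Let $0<a\le1$ and $A\ge1$, and assume $G(t;e,n)\le At^{-a}$ for all $t\ge1$
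and all $e,n$. Then for every local observable $F$ and $\varepsilon>0$,
\[
\Phi_F(t)\le C\,t^{-1}(At)^{\frac d{2+2a}+\varepsilon}\qquad(t\ge1),
\]
with $C$ independent of $A$ and $t$.
\item If $\eta<\infty$ and $A=\max(1,\eta)$, then for $t\ge1$
\[
\Phi_F(t)\le C(At)^\varepsilon\times
\begin{cases}(A/t)^{1/2},&d=2,\\ (A^3/t)^{1/4},&d=3.\end{cases}
\]
\item If $d=3$ and $\mu$ is a solid, then for every $a>\frac12$
\[
\limsup_{t\to\infty}\ t^a\max_{e,n}G(t;e,n)=\infty .
\]
In particular $\eta=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $t$ and pass to a subsequence which realizes $\Phi_F(t)$ and along which
Lemma \ref{small} holds. Take $z<2$ and $\gamma=az$. Lemma \ref{boot} applies to
$m_R(k)=\hat\Gamma(k,R^z)$, with $h(R)=R^{-\gamma}$ and constant $CA$. It gives
\[
\hat\Gamma(k,\lambda)\le CA\lambda^{-a}|k|^4(1+\lambda^{1/z}|k|)^2
\qquad(\lambda\ge1).
\]
Also $\hat\Gamma(k,\lambda)\le C|k|^4$ for all $\lambda\ge0$. With $T=R^z$,
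(\ref{test}) yields
\begin{equation}\label{ss}
\lim_{L\to\infty}\av{\sigma_RP_\lambda\sigma_R}
\le CR^{d-2}\min(1,A\lambda^{-a})\qquad(0<\lambda\le T).
\end{equation}

Put $\Theta=\int_0^TP_\lambda\sigma_R\,d\lambda$. For $\Psi$ in the form domain,
$\cE(\Theta,\Psi)=\av{\Psi(\sigma_R-P_T\sigma_R)}$. In particular
$\cE(\Theta)\le\av{\Theta\sigma_R}$. Since
$T^{1-a}(1+\log T)\le CR^{2-\gamma}$, (\ref{ss}) gives
\begin{equation}\label{Th}
\limsup_{L\to\infty}\cE(\Theta)\le CR^d\min(1,AR^{-\gamma}).
\end{equation}
Correct the displacement $u_R$ by setting $\tilde u_i=u_R(x_i)-\nabla_i\Theta$.
Integration by parts gives
\begin{equation}\label{corr}
\av{\tilde u\cdot\nabla\Psi}=\av{\Psi P_T\sigma_R},
\end{equation}
and $\limsup_L\av{|\tilde u|^2}\le CR^d$ by (\ref{Th}).

Assume first that $|F|\le1$ and $|\nabla F|\le1$, and let $F$ depend on the
particles in $B(\rho)$. For $R\ge2\rho+2$ and $|y|\le R/2$ we have
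$D_{u_R}F_y=\partial F_y$. Put $Y=P_t\partial F_y$ and $\Phi=\av{Y\partial F_y}$.
The number $\Phi$ does not depend on $y$. By the spectral theorem,
$\|Y\|^2\le\Phi$ and $\cE(Y)\le\Phi/t$. Taking $\Psi=F_yY$ in (\ref{corr}), we get
\[
\Phi=\av{Y\nabla\Theta\cdot\nabla F_y}+\av{F_yYP_T\sigma_R}
-\av{F_y\,\tilde u\cdot\nabla Y}.
\]
The Schwarz inequality gives
\[
\Phi\le3\Big\langle\sum_{|x_i-y|\le\rho}|\nabla_i\Theta|^2\Big\rangle
+3\av{\sigma_RP_T\sigma_R}+\frac3t\av{|\tilde u|^2}.
\]
Averaged over $|y|\le R/2$, the first term is at most $CR^{-d}\cE(\Theta)$. By
(\ref{ss}) and (\ref{Th}),
\[
\Phi_F(t)\le C\big(AR^{d-2-\gamma}+R^d/t\big).
\]
The choice $R=(2\rho+2)(At)^{1/(2+\gamma)}$ gives
$\Phi_F(t)\le Ct^{-1}(At)^{d/(2+\gamma)}$.

For general $F$, apply this to $M^{-C}Fg_0$, with $g_0$ as in the proof of Lemma
\ref{diff} and $M=2t^\delta$. The norm $\|\partial(F-Fg_0)\|$ is smaller than any
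power of $1/M$. Taking $\delta$ small and $z$ close to $2$ proves (i).

Since $G$ is non-negative and non-increasing, $G(t;e,n)\le\eta/t$. So (ii) is the
case $a=1$ of (i).

If (iii) fails, then (i) applies with some $a\in(\frac12,1]$, and
$\Phi_F(t)\to0$ as $t\to\infty$. For $F$ as in Lemma \ref{crit}, $\partial F$ is
a local observable. By Lemma \ref{diff} with $t=r$,
\[
\|\av{\partial F\,|\,B(r)^c}\|\le\|P_r\partial F\|+r^{-20}
\le\av{\partial F\,P_r\partial F}^{1/2}+r^{-20}.
\]
Thus (\ref{tail}) holds, and $\mu$ is not a solid.
\end{proof}

The constants in Theorem \ref{t2} depend on the system only through (\ref{v}) and
an upper bound on the activity. They stay bounded when a freezing or a glass
transition is approached at finite temperature and activity. The time after
which $\Phi_F$ falls below a given level is therefore at most
$C(1+\eta)^{1+\varepsilon}$ for $d=2$, and $C(1+\eta)^{3+\varepsilon}$ for $d=3$.
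The first exponent is, up to $\varepsilon$, the one of Maxwell's relation. We do
not know whether the second can be lowered.

Theorems \ref{t1} and \ref{t2} hold at every temperature and activity, but they
do not say for which values a solid exists. Nor do they show that the modulus
$G(t)$ of a solid tends to a positive limit. They show that it cannot relax in an
integrable way: if the Green-Kubo viscosity is finite, then almost every pure
phase is translation invariant.

\end{document}
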